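\documentclass[12pt,onecolumn]{IEEEtran}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{A Short Proof of the Sharp Restricted Isometry Bound
for Orthogonal Matching Pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mo proved that Orthogonal Matching Pursuit (OMP) reconstructs each
$s$-sparse signal $x$ from $b=Ax$ within $s$ iterations whenever
$$
\delta_{s+1}(A)<\frac{1}{\sqrt{s+1}},
$$
where $\delta_{s+1}(A)$ is the restricted isometry constant of $A$.
We give a short, self-contained proof of this theorem. Its key
estimate takes one line, made of the triangle inequality and the
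Cauchy--Schwarz inequality in the plane. The case of equality in that
line leads to a matrix, built from a single reflection, which shows
that the constant cannot be improved.
\end{abstract}

\section{Introduction}

\IEEEPARstart{T}{his} note gives a simpler proof of Mo's sharp
recovery condition for OMP \cite{Mo}. We begin with the setting.
A signal $x\in\R^N$ is called $s$-sparse if its support
$\supp x=\{i:x_i\ne0\}$ has at most $s$ elements. In compressed
sensing one knows a matrix $A\in\R^{m\times N}$ and the measurements
$b=Ax$, typically with $m\ll N$, and wishes to find $x$.

Following Cand\`es and Tao \cite{CT}, we measure the quality of $A$ by
its \emph{restricted isometry constant} (RIC) $\delta_s(A)$, the least
$\delta\ge0$ for which
\begin{equation}\label{RIP}
(1-\delta)\|z\|_2^2\le\|Az\|_2^2\le(1+\delta)\|z\|_2^2
\qquad\text{for every $s$-sparse } z.
\end{equation}

OMP \cite{PRK} builds the support of $x$ one index at a time, as
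follows. Ties in the choice of the index may be broken in any way.

\begin{itemize}
\item[] \textbf{Input}: $A$, $b$
\item[] \textbf{Start}: $k=0$, $\Omega_0=\emptyset$, $x^0=0$, $r^0=b$
\item[] \textbf{while} $r^k\ne0$
\begin{itemize}
\item choose one index $j$ that maximizes $|(A^Tr^k)_j|$, and put
$\Omega_{k+1}=\Omega_k\cup\{j\}$
\item let $x^{k+1}$ minimize $\|b-Az\|_2$ among all $z$ supported in
$\Omega_{k+1}$
\item put $r^{k+1}=b-Ax^{k+1}$ and increase $k$ by one
\end{itemize}
\item[] \textbf{Return} $x^k$
\end{itemize}

How small must the RIC be for $s$ iterations to recover all $s$-sparse
signals? Davenport and Wakin \cite{DW} showed that
$\delta_{s+1}(A)<1/(3\sqrt s)$ is enough. The threshold was raised to
$1/((1+\sqrt2)\sqrt s)$ by Liu and Temlyakov \cite{LT}, then to
$1/(\sqrt s+1)$ by Mo and Shen \cite{MS} and by Wang and Shim
\cite{WS}, and then, for matrices with unit columns, to
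$(\sqrt{4s+1}-1)/(2s)$ by Chang and Wu \cite{CW}. In the other
direction, Wen, Zhu and Li \cite{WZL} showed for $s\ge2$ that OMP can
fail at every value of $\delta_{s+1}(A)$ in $[1/\sqrt{s+1},1)$.
Mo \cite{Mo} closed the gap by proving that
$\delta_{s+1}(A)<1/\sqrt{s+1}$ suffices. Wen, Zhou, Wang, Tang and Mo
\cite{WZWTM} later made his main lemma quantitative in order to treat
noise. See \cite{CG,GC,LXYW} for related sharp conditions.

The simplest earlier proof of the sharp bound that we know is Mo's.
It introduces the parameter $t=\pm(\sqrt{s+1}-1)/\sqrt s$ and rests on
the identity
$$
\|A(x+te_j)\|_2^2-\|A(t^2x-te_j)\|_2^2
=(1-t^4)\bigl(\|Ax\|_2^2\pm\sqrt s\,\la Ax,Ae_j\ra\bigr),
$$
where $e_j$ is the $j$-th coordinate vector. For each sign, the two
terms on the left are estimated by \eqref{RIP}, the resulting function
of $t$ is evaluated, and the outcome is combined with a separate
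estimate of $\|Ax\|_2^2$. The proof below needs no auxiliary parameter,
test vectors, identity or distinction of signs. It looks only at the
error $x-A^TAx$ on at most $s+1$ coordinates.

The ingredients are familiar. The bound \eqref{err} on this error is
standard; see \cite[Prop.~3.2]{NV} and \cite[Lemma~4.1]{DW}. In their
analysis of regularized OMP, Davenport and Wakin apply it separately to
correct and to incorrect indices. Joining two disjoint pieces of such
an error by the Cauchy--Schwarz inequality is a device used by Foucart
\cite{F} for hard thresholding pursuit. The induction that reduces
later iterations to the first is the usual one \cite{T,WS}. What we
add is the observation that estimating the support and one incorrect
index together gives the sharp constant for OMP at once. We have not
seen this argument elsewhere.

We prove both halves of Mo's result. The statements are known, and the
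contribution lies in the proofs.
\begin{itemize}
\item Theorem~\ref{thm1} derives the sufficiency of
$\delta_{s+1}(A)<1/\sqrt{s+1}$ from the one-line estimate
\eqref{chain}.
\item Theorem~\ref{thm2} derives sharpness from the case of equality
in \eqref{chain}. Unlike the examples in \cite{Mo,WZL}, the matrix has
a spectrum that can be read off without calculation.
\end{itemize}

\section{Preliminaries}

For an index set $\Gamma$, we write $z_\Gamma$ for the vector of
entries of $z$ indexed by $\Gamma$, and $A_\Gamma$ for the matrix of
the corresponding columns of $A$. One lemma is all we need.

\begin{lem}\label{lem1}
Assume that $\delta:=\delta_{s+1}(A)<1/\sqrt{s+1}$. Let $u\ne0$ be
supported in a set $\Lambda$ with $|\Lambda|\le s$, and put $c=A^TAu$.
Then
$$
|c_j|<\max_{i\in\Lambda}|c_i|\qquad\text{for every } j\notin\Lambda .
$$
\end{lem}

\begin{proof}
Fix $j\notin\Lambda$, and put $\Gamma=\Lambda\cup\{j\}$ and $h=u-c$.
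By the definition of $\delta$, the symmetric matrix
$I-A_\Gamma^TA_\Gamma$ has all its eigenvalues in $[-\delta,\delta]$.
It maps $u_\Gamma$ to $h_\Gamma$, so
\begin{equation}\label{err}
\|h_\Gamma\|_2\le\delta\|u\|_2 .
\end{equation}
Suppose that $|c_i|\le|c_j|$ for all $i\in\Lambda$. Since $u_j=0$, we
have $|c_j|=|h_j|$, and hence $\|c_\Lambda\|_2\le\sqrt s\,|h_j|$.
The triangle inequality for $u_\Lambda=h_\Lambda+c_\Lambda$, the
Cauchy--Schwarz inequality for $(1,\sqrt s)$ and
$(\|h_\Lambda\|_2,|h_j|)$, and \eqref{err} now give, in turn,
\begin{equation}\label{chain}
\|u\|_2
\le\|h_\Lambda\|_2+\sqrt s\,|h_j|
\le\sqrt{s+1}\,\|h_\Gamma\|_2
\le\sqrt{s+1}\,\delta\,\|u\|_2 .
\end{equation}
This is impossible, because $u\ne0$ and $\sqrt{s+1}\,\delta<1$.
\end{proof}

If $\|h_\Lambda\|_2$ and $|h_j|$ were each bounded by $\delta\|u\|_2$,
the first inequality in \eqref{chain} would give the older threshold
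$1/(\sqrt s+1)$ of \cite{MS,WS}. The whole improvement comes from the
fact that these are disjoint parts of one vector of norm at most
$\delta\|u\|_2$.

\section{Main Results}

The recovery theorem \cite[Theorem~III.1]{Mo} follows by applying the
lemma at each iteration.

\begin{thm}[Mo]\label{thm1}
Let $s\ge1$ be an integer, and let $A\in\R^{m\times N}$ have
\begin{equation}\label{key}
\delta_{s+1}(A)<\frac1{\sqrt{s+1}} .
\end{equation}
If $x$ is $s$-sparse and $b=Ax$, then OMP returns $x$ after at most
$s$ iterations, however ties are broken.
\end{thm}

\begin{proof}
Let $\Lambda=\supp x$. Suppose that $\Omega_k$ is a $k$-element subset
of $\Lambda$, as it is for $k=0$. Then $u=x-x^k$ is supported in
$\Lambda$, and $r^k=Au$.

If $r^k=0$, then $u=0$ because $\delta_{s+1}(A)<1$, and OMP returns
$x$.

If $r^k\ne0$, then $u\ne0$, and Lemma~\ref{lem1} shows that the next
index lies in $\Lambda$. This index is not in $\Omega_k$. Indeed,
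$A^Tr^k$ vanishes on $\Omega_k$ by the normal equations of the least
squares step, and it is not the zero vector, since
$\la A^Tr^k,u\ra=\|r^k\|_2^2>0$. Thus $\Omega_{k+1}$ is a
$(k+1)$-element subset of $\Lambda$.

As $|\Lambda|\le s$, the first case must occur for some $k\le s$.
\end{proof}

For $u=(1,\dots,1,0)^T\in\R^{s+1}$ and $j=s+1$, the first two
inequalities in \eqref{chain} become equalities when
$h=(1,\dots,1,-s)^T/(s+1)$. The third is an equality whenever $I-A^TA$
is $\delta$ times a reflection. This suggests the following proof of
the sharpness results in \cite[Theorem~III.2]{Mo} and \cite{WZL}.

\begin{thm}[Wen--Zhu--Li; Mo]\label{thm2}
Let $s\ge1$ be an integer and let $1/\sqrt{s+1}\le\delta<1$. There are
a matrix $A$ with $\delta_{s+1}(A)=\delta$ and an $s$-sparse signal
$x$ which, for some way of breaking ties, OMP does not recover within
$s$ iterations. If $\delta>1/\sqrt{s+1}$, this holds for every way of
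breaking ties.
\end{thm}

\begin{proof}
In $\R^{s+1}$, the distinct vectors
$$
x=(1,\dots,1,0)^T
\qquad\text{and}\qquad
w=\frac{1}{\sqrt{s+1}}\,(1,\dots,1,-s)^T
$$
both have length $\sqrt s$. Hence the reflection $H$ in the hyperplane
$(x-w)^\perp$ sends $x$ to $w$. The matrix $I-\delta H$ is symmetric
with eigenvalues $1\pm\delta>0$. Its positive square root $A$
therefore has $\delta_{s+1}(A)=\delta$. With $\tau=\delta/\sqrt{s+1}$,
$$
A^TAx=x-\delta w=(1-\tau,\dots,1-\tau,\,s\tau)^T .
$$
Since $1/(s+1)\le\tau<1$, we have $s\tau\ge1-\tau>0$. So OMP may
choose the index $s+1$ first, and must do so if $\delta>1/\sqrt{s+1}$.
After that choice, the remaining $s-1$ iterations cannot collect all
$s$ indices of $\supp x$.
\end{proof}

\begin{rem}
The same line gives the margin on which the treatment of noisy
measurements in \cite{WZWTM} is based. Let $\Lambda=\supp x$ have $s$
elements, assume \eqref{key}, and write $\delta=\delta_{s+1}(A)$.
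Let $\Omega\subsetneq\Lambda$ and $q=|\Lambda\setminus\Omega|$. The
least squares residual of $Ax$ on the columns indexed by $\Omega$ is
$Au$, where $u$ agrees with $x$ outside $\Omega$. The vector $c=A^TAu$
vanishes on $\Omega$, so $\|c_\Lambda\|_2\le\sqrt q\,M$ with
$M=\max_{i\in\Lambda\setminus\Omega}|c_i|$. For $h=u-c$ and
$j\notin\Lambda$, we obtain as in \eqref{chain}
$$
\|u\|_2-\sqrt q\,(M-|c_j|)
\le\|h_\Lambda\|_2+\sqrt q\,|h_j|
\le\sqrt{q+1}\,\delta\,\|u\|_2 .
$$
Since $\|u\|_2\ge\|x_{\Lambda\setminus\Omega}\|_2$ and
$\sqrt{q+1}\,\delta<1$, it follows that
$$
M-|c_j|\ge
\frac{1-\sqrt{q+1}\,\delta}{\sqrt q}\,\|x_{\Lambda\setminus\Omega}\|_2 ,
$$
which is \cite[Lemma~1]{WZWTM} under the assumption \eqref{key}.
\end{rem}

\end{document}
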